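# Chern classes of singular hypersurfaces, one point at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short algebraic proof of Aluffi's formula for MacPherson's Chern class of a hypersurface $X$ in a nonsingular variety. The proof takes place in the Chow group of $X$, over any algebraically closed field of characteristic $0$. It checks MacPherson's definition directly, by means of the chain rule and the commutativity of the intersection of two divisors.

**Contents**

- §0. Introduction
- §1. Statements of the result
- §2. The proof: preliminaries and conormal varieties
- §3. The proof: blowing up a point
- §4. Remarks and applications

## §0. Introduction

To compute MacPherson's Chern class $c_{\rm MP}(X)$ from its definition, one writes the constant function $1_X$ as a combination of local Euler obstructions, and then takes the same combination of Mather's classes. For hypersurfaces, Aluffi found a closed formula in which neither ingredient is visible. This note shows that the formula can nevertheless be checked against the definition in a few steps.

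Let $M$ be a nonsingular variety of dimension $n$ over an algebraically closed field of characteristic $0$. Let $X\subset M$ be the zero-scheme of a nonzero section $F$ of a line bundle $\mathcal L$. We allow $X$ to be reducible or nonreduced, and $M$ need not be complete or quasi-projective. The *singular scheme* $Y$ of $X$ has local ideal
$$\left(F,\frac{\partial F}{\partial x_1},\dots,\frac{\partial F}{\partial x_n}\right).$$
Write $\pi:B\ell_YM\to M$ for the blow-up, $\mathcal Y$ for its exceptional divisor, and $X$ also for the pull-back of the divisor $X$.

**Theorem** ([Aluffi1]). *In $A_*X$,*
$$c_{\rm MP}(X)=c(TM)\cap\pi_*\frac{[X]-[\mathcal Y]}{1+X-\mathcal Y}.$$

Here is the argument in outline. The divisor $H=X-\mathcal Y$ maps to the projectivized cotangent bundle of $M$, where it gives a sum of conormal varieties. So the right-hand side is a combination of Mather's classes, and we must show that the corresponding combination of Euler obstructions equals $1$ at every $p\in X$. Blow up the fiber over $p$ and normalize, obtaining an exceptional divisor $E$. The chain rule and a dimension count show that *$H$ and $E$ have the same multiplicity along every component of $E$*. The value at $p$ is then
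$$\int\frac1{1+H}\left(1+\frac{H-E}{1+E}\right)\cap[E]=\int\frac{[E]}{1+E}=1.$$

Several proofs of the Theorem are known. The original one uses embedded resolution of singularities, a computation for normal crossing divisors, and a blow-up formula obtained from the graph construction. An approach through logarithmic forms on a resolution is in [Aluffi2].

The shortest proof known to us, and the closest to ours, is that of Parusiński and Pragacz [P-P], over $\mathbb C$. They start from the characteristic cycle of $1_X$, which they quote from the work of Briançon, Maisonobe and Merle on differential systems [B-M-M]. They identify it, up to sign, with $[X]-[\mathcal Y]$ by using Lagrangian specialization and the transversality of relative polar varieties. The recent extension to arbitrary subschemes in [Aluffi3] relies on their results. Liao [Liao], also over $\mathbb C$, rederives the characteristic cycles of a hypersurface by relating the graph construction to Lagrangian specialization and Milnor fibers. Like us, he evaluates constructible functions through Segre classes of fibers.

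The proof below needs no resolution, graph construction, $\mathcal D$-modules, Milnor fibers, stratifications or polar varieties. It does not even use the functoriality of $c_{\rm MP}$. Beyond the definition of the class, its inputs are normalization, generic smoothness, and Chapters 1–4 of [Fulton].

Some of the steps have well-known antecedents, although we prove all of them here.

- Lemma II.1 is due to Sabbah [Sabbah]; see also [Kennedy]. Using it to reduce the Theorem to a statement about cycles is the strategy of [P-P].
- Property (1) in §2 is a case of Lagrangian specialization ([H-M-S], [L-T]).
- Lemma III.1 is a variant, centered at an arbitrary point, of [P-P, Proposition 2.2], which is also proved by differentiating $F$. Both are relatives of Teissier's lemma on polar curves [Teissier, II.1.2]. Where [P-P] invoke polar transversality, we use a dimension count in the spirit of the duality between limits of secants and of tangent hyperplanes in [L-T].

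What is new, to our knowledge, is that Lemma III.1 yields the characteristic cycle by the one-line computation displayed above. That cycle therefore no longer has to be imported or computed by other means.

In §1 we recall the definition of $c_{\rm MP}$ and derive the other forms in which the Theorem is stated in [Aluffi1]. The proof occupies §§2 and 3, and depends only on §1.1. An example and a few comments are in §4.

## §1. Statements of the result

### §1.1. MacPherson's Chern class and Euler obstructions

Varieties are reduced and irreducible, points are closed, and projective bundles parametrize lines. A Cartier divisor acting on a class stands for the first Chern class of its line bundle. Pull-backs of bundles and push-forwards by inclusions are omitted. If $V$ is a scheme over $M$, then $V_p$ denotes its scheme-theoretic fiber over $p\in M$.

We use the following standard facts on Segre classes and divisors ([Fulton], §4.2 and Theorem 2.4).

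**(F1)** For a variety $V$ we have $s(V,V)=[V]$. If $S\subset V$ is an effective Cartier divisor, then $s(S,V)=[S]/(1+S)$.

**(F2)** Let $f:V'\to V$ be a morphism of varieties and $S\subset V$ a closed subscheme. If $f$ is proper and onto, then $f_*s(f^{-1}S,V')=\deg(f)\,s(S,V)$, where $\deg f=0$ if $\dim V'>\dim V$. If $f$ is flat, then $s(f^{-1}S,V')=f^*s(S,V)$.

**(F3)** For Cartier divisors $D,D'$ on a variety, $D\cdot[D']=D'\cdot[D]$ in $A_*(|D|\cap|D'|)$.

For a subvariety $Z\subset M$, let $\nu:\widehat Z\to Z$ be the Nash blow-up, and let $T\subset\nu^*TM$ be the subbundle extending the tangent bundle of the nonsingular part of $Z$. *Mather's class* and the *local Euler obstruction* of $Z$ are
$$c_{\rm Ma}(Z)=\nu_*\big(c(T)\cap[\widehat Z]\big),\qquad {\rm Eu}_Z(p)=\int c(T)\cap s(\widehat Z_p,\widehat Z).$$
The second formula is the usual algebraic definition of ${\rm Eu}_Z$, due to González-Sprinberg and Verdier [G-S]. The functions ${\rm Eu}_Z$, for $Z\subset X$, form a basis of the group of constructible functions on $X$, and MacPherson's class is defined by
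$$c_{\rm MP}(X)=\sum_Z e_Z\,c_{\rm Ma}(Z)\in A_*X,\qquad\text{where}\quad 1_X=\sum_Z e_Z\,{\rm Eu}_Z. \tag{1.1}$$
See [MacPherson] and [Fulton, Examples 4.2.9 and 19.1.7], and [Kennedy] for fields other than $\mathbb C$. In these terms the statement to be proved is:

**Theorem I.1.** *Let $H=X-\mathcal Y$ on $B\ell_YM$. Then, in $A_*X$,*
$$c_{\rm MP}(X)=c(TM)\cap\pi_*\frac{[H]}{1+H}.$$

### §1.2. MacPherson's Chern class, Segre classes and Fulton's class

For $k\ge0$, let $X(k)\subset M$ be the subscheme with ideal $\mathcal I_X\mathcal I_Y^k$. Its Fulton class is $c_F(X(k))=c(TM)\cap s(X(k),M)\in A_*X$. Also define a class $s(X\setminus Y,M)$ by giving its component of dimension $m$:
$$s(X\setminus Y,M)_m=s(X,M)_m+(-1)^{n-m}\sum_{j=0}^{n-m}\binom{n-m}{j}X^j\cdot s(Y,M)_{m+j}.$$

**Theorem I.2.** *The class $c_F(X(k))$ is a polynomial in $k$, and*
$$c_{\rm MP}(X)=c_F(X(-1))=c(TM)\cap s(X\setminus Y,M).$$

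This is equivalent to Theorem I.1. Indeed, by (F3) a power series in $X$ and $\mathcal Y$ without constant term defines a class in $A_*(\pi^{-1}X)$. By (F1) and (F2),
$$s(Y,M)=\pi_*\frac{\mathcal Y}{1+\mathcal Y},\qquad s(X(k),M)=\pi_*\frac{X+k\mathcal Y}{1+X+k\mathcal Y}.$$
The last expression is a polynomial in $k$, with value $\pi_*\big([H]/(1+H)\big)$ at $k=-1$. For $m<n$, the component of dimension $m$ of this value is $(-1)^{n-m-1}\pi_*(X-\mathcal Y)^{n-m}$. The binomial theorem turns it into $s(X\setminus Y,M)_m$.

### §1.3. MacPherson's Chern class and the $\mu$-class

For a class $A=\sum A^i$ graded by codimension in $M$, put
$$A^\vee\otimes\mathcal L=\sum_i(-1)^i\,c(\mathcal L)^{-i}\cap A^i.$$
Let $\mu_{\mathcal L}(Y)=c(T^*M\otimes\mathcal L)\cap s(Y,M)$.

**Theorem I.3.** *In $A_*X$,*
$$\begin{aligned}c_{\rm MP}(X)&=c(TM)\cap\Big(s(X,M)+c(\mathcal L)^{-1}\cap\big(s(Y,M)^\vee\otimes\mathcal L\big)\Big)\\&=c(TM)\cap s(X,M)+c(\mathcal L)^{n-1}\cap\big(\mu_{\mathcal L}(Y)^\vee\otimes\mathcal L\big).\end{aligned}$$

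The first line is equivalent to Theorem I.1 because
$$s(Y,M)^\vee\otimes\mathcal L=\pi_*\frac{-\mathcal Y}{1+H},\qquad \frac{H}{1+H}=\frac X{1+X}+\frac1{1+X}\cdot\frac{-\mathcal Y}{1+H}.$$
For the second line, let $\tau_1,\dots,\tau_n$ be the Chern roots of $TM$. The operation $A\mapsto A^\vee\otimes\mathcal L$ turns the factor $c(T^*M\otimes\mathcal L)=\prod(1+X-\tau_i)$ into
$$\prod_i\left(1-\frac{X-\tau_i}{1+X}\right)=\frac{c(TM)}{c(\mathcal L)^n},$$
so the two lines agree.

Theorems I.1–3 cover all five formulations in [Aluffi1, §1].

## §2. The proof: preliminaries and conormal varieties

In this section we reduce Theorem I.1 to two properties, (1) and (2), of a cycle $\Lambda$ in $\mathbb P(T^*M)$, and we prove (1). Property (2) is proved in §3.

### §2.1. Conormal varieties

Let $q:\mathbb P(T^*M)\to M$ be the projection and $h=c_1(\mathcal O(1))$. The *conormal variety* $C_Z\subset\mathbb P(T^*M)$ of a subvariety $Z\subsetneq M$ is the closure of the projectivized conormal bundle of the nonsingular part of $Z$. It is irreducible of dimension $n-1$.

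For $p\in M$ and a variety $V$ proper over $\mathbb P(T^*M)$, set
$$\epsilon_p[V]=\int\frac1{1+h}\cap s(V_p,V),$$
and extend $\epsilon_p$ to cycles by linearity. By (F2) and the projection formula, *$\epsilon_p$ is unchanged by proper push-forward of cycles over $\mathbb P(T^*M)$*.

**Lemma II.1** (Sabbah). *Let $Z\subsetneq M$ be a subvariety and $\sigma_Z=(-1)^{n-1-\dim Z}$. Then*
$$c(TM)\cap q_*\frac{[C_Z]}{1+h}=\sigma_Z\,c_{\rm Ma}(Z)\ \text{ in }A_*Z,\qquad \epsilon_p[C_Z]=\sigma_Z\,{\rm Eu}_Z(p).$$

*Proof.* Let $N=\nu^*TM/T$, a bundle of rank $n-\dim Z$ on $\widehat Z$, and let $\rho:\mathbb P(N^*)\to\widehat Z$ be the projection. The inclusion $N^*\subset\nu^*T^*M$ gives a proper birational map $\mathbb P(N^*)\to C_Z$ compatible with $\mathcal O(1)$. So both left-hand sides can be computed on $\mathbb P(N^*)$.

For any class $\alpha$ on $\widehat Z$ or on $\widehat Z_p$, the definition of the Segre and Chern classes of a bundle [Fulton, §§3.1–3.2] gives
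$$\rho_*\frac{\rho^*\alpha}{1+h}=\sigma_Z\,c(N)^{-1}\cap\alpha=\sigma_Z\,\frac{c(T)}{c(TM)}\cap\alpha.$$
Taking $\alpha=[\widehat Z]$ proves the first formula. For the second take $\alpha=s(\widehat Z_p,\widehat Z)$. Then $\rho^*\alpha=s(\mathbb P(N^*)_p,\mathbb P(N^*))$ by (F2), and $TM$ is trivial on $\widehat Z_p$. ∎

### §2.2. The cycle $\Lambda$

Call a proper birational morphism of varieties $\pi:W\to M$ a *model* if $\mathcal Y=\pi^{-1}(Y)$ is a Cartier divisor. On a model, put $H=X-\mathcal Y$.

Locally on $M$, trivialize $\mathcal L$ and choose functions $x_1,\dots,x_n$ whose differentials form a basis of $T^*M$. If $y$ is a local equation of $\mathcal Y$ on $W$, then
$$F=g\,y,\qquad \frac{\partial F}{\partial x_i}=\xi_i\,y,\qquad\text{with}\quad (g,\xi_1,\dots,\xi_n)=(1).$$
Thus $H$ is effective, with local equation $g$, it is contained in $\pi^{-1}X$, and
$$\sum_i\xi_i\,dx_i=g\,\frac{dF}F. \tag{2.1}$$

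By (2.1), $dF/F$ is a local section of $\pi^*T^*M\otimes\mathcal O(H)$ that vanishes nowhere on $H$. A change of trivialization of $\mathcal L$ adds to it a regular section of $\pi^*T^*M$, and so does not affect its restriction to $H$. We obtain a subbundle $\mathcal O(-H)|_H\subset\pi^*T^*M|_H$, that is, a proper morphism over $X$
$$\gamma=(\xi_1:\dots:\xi_n):H\longrightarrow\mathbb P(T^*M)|_X,\qquad \gamma^*\mathcal O(1)=\mathcal O(H)|_H. \tag{2.2}$$
Define the $(n-1)$-cycle
$$\Lambda=\gamma_*[H].$$

This cycle *does not depend on the model*. Indeed, every model maps properly and birationally to $B\ell_YM$, with $H$ and $\gamma$ pulled back from there. Under such a map, the cycle of the pull-back of a Cartier divisor pushes forward to the cycle of that divisor ([Fulton, Proposition 1.4], applied to local equations).

The two properties we need are:

**(1)** $\Lambda=\sum m_Z[C_Z]$ for some subvarieties $Z\subset X$ and integers $m_Z\geq 0$.

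**(2)** $\epsilon_p(\Lambda)=1$ for every $p\in X$.

**Claim II.1.** *Properties (1) and (2) imply Theorem I.1.*

*Proof.* By Lemma II.1, they give $1_X=\sum\sigma_Zm_Z\,{\rm Eu}_Z$. By (1.1), Lemma II.1 and (2.2), it follows that in $A_*X$
$$c_{\rm MP}(X)=\sum\sigma_Zm_Z\,c_{\rm Ma}(Z)=c(TM)\cap q_*\frac{\Lambda}{1+h}=c(TM)\cap\pi_*\frac{[H]}{1+H}.\qquad∎$$

### §2.3. Proof of (1)

Let $W$ be any normal model and $D\subset W$ a prime divisor with $\pi(D)\subset X$. Work near a general point of $D$, where $W$ and $D$ are nonsingular and $D$ has an equation $t$. There
$$F=t^bw_1,\qquad g=t^rw_2,$$
with $w_1,w_2$ units, $b\ge1$, and $r={\rm ord}_DH$. Read as an identity of $1$-forms on $W$, (2.1) becomes
$$\sum_i\xi_i\,dx_i=t^{\,r-1}\,(w\,dt+t\beta), \tag{2.3}$$
where $\beta=w_2\,dw_1/w_1$ is a regular form and $w=bw_2$ is a unit, since the characteristic is $0$. The left-hand side is regular, so $r\ge1$. In other words, $D$ is a component of $H$.

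Both $t$ and $dt$ pull back to zero on $D$. Hence so does $\sum\xi_i\,dx_i$, by (2.3). Let $Z=\pi(D)$. By generic smoothness, for general $z\in D$ the point $\pi(z)$ is nonsingular on $Z$ and $T_zD$ maps onto $T_{\pi(z)}Z$. So the covector $\sum\xi_i(z)\,dx_i$ annihilates $T_{\pi(z)}Z$, and therefore $\gamma(D)\subset C_Z$.

As $C_Z$ is irreducible of dimension $n-1=\dim D$, the cycle $\gamma_*[D]$ is a nonnegative multiple of $[C_Z]$. Summing over the components of $H$ proves (1). ∎

## §3. The proof: blowing up a point

Fix $p\in X$. Blow up $B\ell_YM$ along its scheme-theoretic fiber over $p$, and let $W$ be the normalization of the result. Then $W$ is a normal model, and $E=W_p$ is an effective Cartier divisor on $W$ with complete support.

### §3.1. Comparing $H$ and $E$

**Lemma III.1.** *For every irreducible component $D$ of $E$, we have ${\rm ord}_DH={\rm ord}_DE$.*

*Proof.* Choose the coordinates $x_i$ so that they generate the ideal of $p$ on a neighborhood $U$ of $p$ over which $\mathcal L$ is trivial. Over $U$, the double blow-up is a closed subvariety of $U\times\mathbb P^{n-1}\times\mathbb P^n$, by means of $(x_1:\dots:x_n)$ and $(g:\xi_1:\dots:\xi_n)$. Its normalization is finite over it.

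Since $p\in X$, §2.3 applies to $D$, and we use the notation introduced there. In particular $g$ vanishes on $D$. As $D$ also maps to a single point of $U$, the remaining coordinates define a *finite* morphism
$$\varphi:D\longrightarrow\mathbb P^{n-1}\times\check{\mathbb P}^{n-1}.$$
Let $a={\rm ord}_DE\ge1$. Near a general point of $D$ we have $x_i=t^au_i$, with $u=(u_1,\dots,u_n)$ regular and nowhere zero, and $\varphi=([u],[\xi])$.

Write $\langle\xi,u\rangle=\sum\xi_iu_i$ and $\langle\xi,du\rangle=\sum\xi_i\,du_i$. Substituting $x_i=t^au_i$ in (2.3) and dividing by $t^{a-1}$ gives
$$a\langle\xi,u\rangle\,dt+t\langle\xi,du\rangle=t^{\,r-a}\,(w\,dt+t\beta). \tag{3.1}$$
The left-hand side is regular, so $r\ge a$.

Suppose that $r>a$. Reducing (3.1) modulo $t$ shows that $\langle\xi,u\rangle=tf$ for a regular function $f$. We may then divide (3.1) by $t$:
$$af\,dt+\langle\xi,du\rangle=t^{\,r-a-1}\,(w\,dt+t\beta).$$
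Pulling back to $D$, we conclude that
$$\langle\xi,u\rangle=0\quad\text{and}\quad\langle\xi,du\rangle=0\qquad\text{on }D. \tag{3.2}$$

Let $S\subset\mathbb P^{n-1}$ be the image of $D$ in the first factor. By generic smoothness, for general $z\in D$ the point $[u(z)]$ is nonsingular on $S$, and the embedded tangent space there is spanned by $u(z)$ and $du(T_zD)$. So (3.2) says that the hyperplane $[\xi(z)]$ contains this tangent space.

The pairs consisting of a nonsingular point of $S$ and a hyperplane tangent to $S$ at that point form a set of dimension
$$\dim S+(n-2-\dim S)=n-2,$$
or the empty set if $S=\mathbb P^{n-1}$. This set cannot contain the image of a dense open subset of $D$, because $\varphi$ is finite and $\dim D=n-1$. Hence $r=a$. ∎

### §3.2. Proof of (2)

Consider the Cartier divisor $R=H-E$. By Lemma III.1,
$$[H]=[E]+[R],$$
where $[R]$ is effective and has no component contained in $E$.

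We compute $\epsilon_p(\Lambda)=\epsilon_p[H]$ one component at a time, using (F1).

- If $D$ is a component of $E$, then $D_p=D$, and $s(D_p,D)=[D]$.
- If $D$ is a component of $[R]$, then $D_p=E\cap D$ is a Cartier divisor on $D$, and $s(D_p,D)=(E\cdot[D])/(1+E)$.

By (2.2), $h$ pulls back to $H$. Therefore
$$\epsilon_p(\Lambda)=\int_E\frac1{1+H}\cap\left([E]+\frac{E\cdot[R]}{1+E}\right).$$
By (F3), $E\cdot[R]=R\cdot[E]=(H-E)\cap[E]$ in $A_*E$. Hence
$$\epsilon_p(\Lambda)=\int_E\frac1{1+H}\left(1+\frac{H-E}{1+E}\right)\cap[E]=\int_E\frac{[E]}{1+E}=\int s(p,M)=1.$$
The third equality is (F2) for the birational map $W\to M$. The last one holds because $M$ is nonsingular at $p$.

This proves (2). By Claim II.1, Theorem I.1 follows, and with it Theorems I.2 and I.3. ∎

## §4. Remarks and applications

### §4.1. The characteristic cycle

Before any Chern class is taken, the proof establishes an identity of functions.

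**Proposition IV.1.** *Write $\gamma_*([X]-[\mathcal Y])=\sum m_Z[C_Z]$. Then $m_Z\ge0$, and*
$$1_X=\sum_Z(-1)^{n-1-\dim Z}\,m_Z\,{\rm Eu}_Z.$$

*Proof.* Combine (1), (2) and Lemma II.1. ∎

With the usual convention that ${\rm Eu}_Z$ corresponds to $(-1)^{\dim Z}[C_Z]$, this says that the projectivized characteristic cycle of $1_X$ is $(-1)^{n-1}\Lambda$. Over $\mathbb C$ this is [P-P, Corollary 2.4(i)], the statement deduced there from [B-M-M].

**Example.** Let $X\subset\mathbb A^n$, $n\ge3$, be the cone over a nonsingular projective hypersurface of degree $d\ge2$. The blow-up of the origin is a model. On it $\mathcal Y=(d-1)E$ and $H=\widetilde X+E$, where $\widetilde X$ is the proper transform of $X$. The restriction of $\gamma$ to $E=\mathbb P^{n-1}$ is the gradient map, of degree $(d-1)^{n-1}$. Hence
$$\Lambda=[C_X]+(d-1)^{n-1}[C_{\{0\}}],\qquad {\rm Eu}_X(0)=1-(1-d)^{n-1}.$$
For $n=3$ we recover the familiar value $2d-d^2$ for the cone over a plane curve.

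### §4.2. The role of the hypotheses

The argument for the inequality $r\ge a$ in Lemma III.1 applies to any prime divisor over $p$ on any normal model. Equality depends on the finiteness of $\varphi$, and this is the reason for our choice of $W$. For instance, take $F=x_1$ on $\mathbb A^2$. The exceptional divisor of the weighted blow-up with ${\rm ord}\,x_1=2$ and ${\rm ord}\,x_2=1$ has $r=2$ and $a=1$. In that case $\varphi$ is constant.

Characteristic $0$ enters through generic smoothness and through the invertibility of the integers $b$ and $a$ in (2.3) and (3.1). Some such assumption is necessary: for $F=x^\ell$ on $\mathbb A^1$ in characteristic $\ell$, we have $Y=X$ and $H=0$, so (2) fails.
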